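\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathptmx}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Pro}{\mathbf{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}


\begin{document}

\title{The most symmetric stable curves in every
characteristic\footnote{2020MSC: 14H37, 14H10}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
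We determine the largest order of the automorphism group of a stable curve in
every genus and every characteristic, and find all curves attaining it. We also
find the largest order for curves with marked points, ordered or not. Over $\C$
this corrects the bound of van Opstall and Veliche in the genera $4\cdot2^j$
and $9\cdot2^j$.
\end{abstract}

Throughout, we work with projective curves over an algebraically closed field
$k$ of characteristic $p\geq0$.

In characteristic zero, a smooth curve of genus $g\geq2$ has at most $84(g-1)$
automorphisms, by the theorem of Hurwitz \cite{hu}. In positive characteristic
Stichtenoth \cite{st} gave a bound of order $g^4$. A stable curve can have
exponentially many automorphisms. Starting from an exercise in \cite{hm}, van
Opstall and Veliche \cite{ov} gave a formula for the maximum over $\C$ and a
description of the extremal curves. Their curves are nearly binary trees of
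projective lines, whose tails are copies of the elliptic curve $E$ with
$j$-invariant zero. They treated curves with $3g-3$ nodes in \cite{ov2}. Liu and
Xu \cite{lx} and Holmes \cite{ho} later studied divisibility properties of the
orders of these groups.

The answer in \cite{ov} (we refer to the arXiv version of March 2006) needs
amending. Four copies of $E$ attached to the Riemann sphere at the vertices of a
regular tetrahedron give a curve with $12\cdot6^4$ automorphisms, while the
bound stated there is $8\cdot6^4$. Three lines, each carrying three copies of
$E$ and attached to a common line, give $162\cdot6^9$ automorphisms, against
$128\cdot6^9$. In genus seven the bound is right, but there are four extremal
curves, and one of them has an elliptic component which is not a tail. In
positive characteristic more changes: wild automorphisms of the line alter the
shape of the best trees when $p=2,3,5,7$.

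Our aim is to solve the problem in all characteristics. The Main Theorem
(Theorem \ref{main}) gives the maximum as $\varepsilon(g)e^gr(g)$. Here $e$ is
the number of automorphisms of $E$ fixing a point, $r(g)$ is given by an
explicit recursion on the digits of $g$, and $\varepsilon(g)=1$ outside finitely
many geometric progressions, which we list. For $p\neq5$ the recursion has a
solution in closed form (Theorem \ref{form}). The $g$th root of the maximum
tends to $24\sqrt[3]{12}$, $12\sqrt6$ and $6\sqrt[4]{20}$ for $p=2$, $3$ and
$5$, and to $12$ otherwise. Theorem \ref{all} completes the list of extremal
curves, and Theorem \ref{marked} gives the maximum with marked points. In
particular, we obtain the largest order of an isotropy group of
$\overline{\mathcal M}_{g,n}$ for all $g$, $n$ and $p$.

The use of elliptic tails, the notion of a perfect tree, and the idea of
regrouping isomorphic branches all come from \cite{ov}. We use no result of that
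paper. In particular, the reduction to trees, done there by surgery on the dual
graph, is done here by counting.

\section{Geometric preliminaries}

Put $e=|\Aut(E,0)|$, so that $e=24$ if $p=2$, $e=12$ if $p=3$, and $e=6$
otherwise. Every other elliptic curve has fewer automorphisms, and for $p=2$ the
group is $\SL_2(\F_3)$; see \cite[III.10 and Appendix A]{si}. The group contains
$-1$ and an element $\omega$ with $\omega^2+\omega+1=0$. A point fixed by both
is killed by $2$ and by $3$, so $\Aut(E,0)$ fixes only the origin. If $p\neq3$,
then $\omega$ has exactly three fixed points. We write $\mu_d$ for the $d$th
roots of unity. When $p=0$, every positive integer counts as prime to $p$.

By \cite{kn}, a stable $(n+1)$-pointed curve is the same thing as a stable
$n$-pointed curve together with an arbitrary point on it, provided that
$2g-2+n>0$. The automorphism group of the former is the stabilizer of that
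point. Thus \emph{forgetting} a marked point, which always includes stabilizing,
is injective on automorphisms.

\begin{definition}
As in \cite{ov}, a stable curve is \emph{maximally symmetric} if no stable curve
of the same genus has more automorphisms. A \emph{branch} is a stable curve with
one marked point, its \emph{root}. A \emph{tree with $n\geq2$ leaves} is a
stable pointed curve of genus zero whose marked points are a root and $n$
leaves. Its automorphisms fix the root and may permute the leaves. A single
point counts as a tree with one leaf. Let $r(n)$ be the largest order of the
automorphism group of a tree with $n$ leaves, and put $r(0)=1$. A tree attaining
$r(n)$ is \emph{optimal}.
\end{definition}

Branches and trees are always attached to other curves by their roots.
Attaching $E$ at every leaf of a tree $T$ with $n$ leaves gives a branch $T^E$
of genus $n$ with $e^n|\Aut T|$ automorphisms. Forgetting the root, we see that
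a maximally symmetric curve of genus $g$ has at least $e^gr(g)$ automorphisms.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For $m,n\geq1$ we have $r(m+n)\geq r(m)r(n)$ and $r(mn)\geq r(m)r(n)^m$.
\item If $q>1$ is a power of $p$, then $r(q)\geq q(q-1)$.
\item For $n\geq1$ we have $r(n)\geq n$. Equality requires $n\leq3$, and
$p\neq3$ if $n=3$.
\item The number $r(n)$ exceeds $2n$ for $n\geq6$, exceeds $n(n-1)$ for
$n\geq8$, and exceeds $n(n-1)(n-2)$ for $n\geq16$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), attach two trees to a line carrying a new root, or attach copies of one
tree at all leaves of another. The line with root $\infty$ and leaves $\F_q$
gives (2). Taking the leaves $\mu_d$ or $\F_d$ gives $r(d)\geq d$ for $d=2,3$.
By (1), $r$ is nondecreasing and
\[
r(4)\geq8,\qquad r(6)\geq24,\qquad r(8)\geq128,\qquad r(12)\geq1536.
\]
This proves (3) and (4) for $n<16$. Also $r(2^j)\geq2^{2^j-1}$. Since $n$ has at
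most $\log_2(n+1)$ nonzero binary digits, $r(n)\geq2^n/(n+1)$, and this exceeds
$n(n-1)(n-2)$ for $n\geq16$.
\end{proof}

We will use (1) mostly in the form
\begin{equation}\label{regroup}
r(h)\prod_i r(n_i)\,r(m_i)^{n_i}\leq r(h)\prod_i r(n_im_i)
\leq r\Bigl(h+\sum_i n_im_i\Bigr).
\end{equation}
Call $m$ \emph{decomposable} if $r(m)=r(m')r(m'')$ for some positive $m',m''$
with sum $m$. Then
\begin{equation}\label{decomp}
r(dm)\geq r(d)^2r(m)^d\qquad\text{for decomposable }m.
\end{equation}
This plays the part of the Terminal Symmetry Lemma of \cite{ov}.

Let $R$ denote the genus two curve $y^2=x^5-x$ in characteristic five.

\begin{lemma}\label{smooth}
Let $X\not\cong R$ be a smooth curve of genus $\gamma\geq2$. Then $X$ is not
maximally symmetric, and at most $e^\gamma$ automorphisms fix any given point.
The curve $R$ has $240$ automorphisms, of which at most $40$ fix a given point
and at most $20$ fix two given points.
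\end{lemma}

\begin{proof}
The Hermitian curve $y^q+y=x^{q+1}$ has genus $q(q-1)/2$ and
$q^3(q^3+1)(q^2-1)$ automorphisms. For odd $q\geq5$, the curve $y^2=x^q-x$ has
genus $(q-1)/2$ and $2q(q^2-1)$ automorphisms. Here $q$ is a power of $p$.
Besides the Hurwitz bound we use the following results; see also
\cite[Chapter 11]{hkt}.
\begin{itemize}
\item $|\Aut X|\leq16\gamma^4$ unless $X$ is Hermitian (Stichtenoth \cite{st}).
\item For odd $p$, $|\Aut X|\leq8\gamma^3$ unless $X$ belongs to one of the two
families above (Henn \cite{he}).
\item For $\gamma=2$ and $p\neq2$, $|\Aut X|\leq24$ unless $X$ is $y^2=x^5-x$
(Igusa \cite{ig}).
\end{itemize}
We have $16\gamma^4\leq24^\gamma$ for $\gamma\geq2$, and
$84(\gamma-1)\leq8\gamma^3\leq6^\gamma$ for $\gamma\geq3$. The Hermitian curves
with $q\geq4$ have fewer than $q^8\leq e^\gamma$ automorphisms. The curves
$y^2=x^q-x$ with $q\geq9$ have fewer than $2q^3\leq e^\gamma$. Hence
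$|\Aut X|\leq e^\gamma<e^\gamma r(\gamma)$, except in four cases:
\[
\begin{array}{c|c|c|c|c}
X&p&\gamma&|\Aut X|&\text{shortest orbit}\\ \hline
y^2=x^5-x&\neq2,5&2&48&6\\
y^2=x^5-x&5&2&240&6\\
y^2=x^7-x&7&3&672&8\\
y^3+y=x^4&3&3&6048&28
\end{array}
\]
The largest point stabilizers have orders $8$, $40$, $84$ and $216$. The first
curve has fewer than $2e^2$ automorphisms. The last two have fewer than $6e^3$,
the number for a line with three copies of $E$ attached. On $R$, a stabilizer of
order $40$ is that of a Weierstrass point and fixes no other point, and the
other stabilizers have order at most six.
\end{proof}

\section{Removing cycles and higher genus}

A node is \emph{separating} if normalizing it disconnects the curve. In this
section we show that a part of a curve which has positive genus and no
separating node can almost always be improved upon by a tree with elliptic
tails.

\begin{lemma}\label{bridgeless}
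Let $B$ be a singular stable curve of genus $h\geq2$ with no separating node.
Then $|\Aut B|\leq(6h-6)e^{h-1}<e^hr(h)$.
\end{lemma}

\begin{proof}
Let $X_1,X_2,\ldots$ be the components of the normalization, ordered so that
each after the first is joined by a node to an earlier one. Let $X_i$ have genus
$\gamma_i$ and carry $d_i$ points lying over nodes; call these points special.
By hypothesis $d_i\geq2$, and
\[
\sum_i\left(\gamma_i-1+d_i/2\right)=h-1,\qquad \sum_i d_i\leq6h-6.
\]

We claim that at most $e^{\gamma_i-1+d_i/2}$ automorphisms of $X_i$ fix a given
special point and permute the others. If $\gamma_i=0$, such an automorphism is
determined by the images of two more special points, and
$(d-1)(d-2)\leq6^{(d-2)/2}$ for all $d\geq3$. If $\gamma_i\geq1$ and
$X_i\not\cong R$, there are at most $e^{\gamma_i}$ of them, by Lemma
\ref{smooth} or the definition of $e$. If $X_i\cong R$, there are at most
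$20<6^2$ when $d_i=2$, and at most $40<6^{5/2}$ otherwise.

Let $G_0$ be the stabilizer in $\Aut B$ of a special point of $X_1$. Its index
is at most $6h-6$. Let $G_i$ be the subgroup of $G_0$ acting trivially on
$X_1,\ldots,X_i$. Then $G_{i-1}$ fixes a special point of $X_i$, so the claim
bounds $[G_{i-1}:G_i]$. Multiplying these bounds gives $|G_0|\leq e^{h-1}$. The
last inequality of the lemma follows from $e\geq6$ and $r(h)\geq h$.
\end{proof}

\begin{proposition}\label{core}
Let $B$ be a connected nodal curve of genus $h\geq1$ with no separating node,
and let $S$ be a finite set of smooth points such that $(B,S)$ is stable.
Suppose that $B$ is singular or $S$ is nonempty. Let $H$ be a group of
automorphisms of $B$ preserving $S$, with orbits of lengths $n_1,\ldots,n_s$ on
$S$. Then
\[
|H|\leq e^hr(h)\prod_i r(n_i).
\]
If equality holds, then $B\cong E$ and $S$ is a single orbit. Moreover, either
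$S$ is one point, or $p\neq2,3$, $|H|=18$, and $S$ is the fixed set of $\omega$
for a suitable origin.
\end{proposition}

\begin{proof}
{\bf Case 1}: $B$ is smooth. For $y$ in the $i$th orbit,
$|H|=n_i|H_y|\leq r(n_i)|H_y|$. If $h\geq2$, then $|H_y|<e^hr(h)$ by Lemma
\ref{smooth}, so the inequality holds strictly. If $h=1$, then $|H_y|\leq e$, so
the inequality holds. Equality forces $B\cong E$, $H_y=\Aut(E,y)$,
$r(n_i)=n_i$, and $n_j=1$ for $j\neq i$. Since $H_y$ fixes no second point,
there is only one orbit, and its length is not two. If the length is three, then
$p\neq3$, and every element of order three in $H_y$ fixes $S$ pointwise. These
elements generate $H_y$ when $p=2$, so $p\neq2$ as well.

In the other two cases we use the fact that the order of an abelian permutation
group is at most the product of its orbit lengths.

{\bf Case 2}: $B$ is singular and $h\geq2$. Since $B$ has no rational tails, its
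stable model $B'$ is obtained by contracting chains of smooth rational curves to
nodes. The curve $B'$ is singular and has no separating node. Let $K$ be the
kernel of $H\to\Aut B'$. It fixes both ends of every chain, so it preserves each
contracted component and fixes its two nodes. Thus $K$ lies in a product of
copies of $k^*$. Each contracted component meets $S$, so $K$ acts faithfully on
$S$. By Lemma \ref{basic}, the lengths of the $K$-orbits inside the $i$th
$H$-orbit have product at most $r(n_i)$. Hence $|K|\leq\prod r(n_i)$, and Lemma
\ref{bridgeless} gives the strict inequality.

{\bf Case 3}: $B$ is singular and $h=1$. Then $B$ is a cycle of rational curves,
possibly of length one, and every component meets $S$. Let $H^+$ be the subgroup
preserving an orientation of the cycle, and let $K$ be the subgroup of $H^+$
preserving every component. Again $K$ is abelian and acts faithfully on $S$. The
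group $H^+/K$, of order $\nu$ say, permutes the components freely. So the $j$th
orbit of $H^+$ on $S$ consists of $\nu$ orbits of $K$ of a common length $l_j$.
Therefore
\[
|H^+|\leq\nu\prod_j l_j^{\,\nu}\leq\prod_j r(\nu l_j)\leq\prod_i r(n_i).
\]
As $[H:H^+]\leq2<e$, the inequality is strict.
\end{proof}

Normalizing all separating nodes of a curve $C$ breaks it into connected
\emph{pieces}, which have no separating nodes of their own. A piece of genus
zero is a line. The rest of $C$ is attached to any given piece as a collection
of branches.

\begin{theorem}\label{branch}
A branch of genus $g\geq1$ has at most $e^gr(g)$ automorphisms. Equality holds
exactly for the branches $T^E$ with $T$ optimal.
\end{theorem}

\begin{proof}
We use induction on $g$. Let $B$ be the piece of the branch $C$ containing the
root, let $h$ be its genus, and let $H$ be the group induced on $B$ by $\Aut C$.
Let the separating nodes on $B$ form $H$-orbits of lengths $n_i$, carrying
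branches $C_i$ of genus $m_i$. Then $g=h+\sum n_im_i$, and $m_i<g$ by stability.
So
\begin{equation}\label{count}
|\Aut C|=|H|\prod_i|\Aut C_i|^{n_i}\leq e^{g-h}|H|\prod_i r(m_i)^{n_i}.
\end{equation}

If $h\geq1$, apply Proposition \ref{core}, with $S$ consisting of these nodes
and the root. Together with \eqref{regroup} it gives the bound. Equality makes
$S$ a single orbit, so $S$ is the root alone and $C=E$.

If $h=0$, replace every copy of $C_i$ by $T_i^E$, where $T_i$ is an optimal tree
with $m_i$ leaves. The result has the form $T^E$, and every element of $H$
extends to it. So the right side of \eqref{count} is at most
$|\Aut T^E|\leq e^gr(g)$. If $C$ attains the bound, then so does every $C_i$. By
induction $C$ is then itself of the form $T^E$, and $T$ must be optimal.
\end{proof}

\begin{proposition}\label{cases}
Let $C\not\cong R$ be a maximally symmetric curve of genus $g$. Then one of the
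following holds.
\begin{enumerate}
\item[(a)] $|\Aut C|=e^gr(g)$, and $C$ is obtained by forgetting the root of a
branch $T^E$ with $T$ optimal.
\item[(b)] $|\Aut C|=e^gr(g)$ and $p\neq2,3$. The curve $C$ consists of $E$ with
copies of one branch $T^E$ attached at the three fixed points of $\omega$. Here
$T$ is optimal with $m$ leaves, and $r(g)=3r(m)^3$.
\item[(c)] $C$ consists of a line, preserved by $\Aut C$, with branches of the
form $T^E$, $T$ optimal, attached. The group $H$ induced on the line has no
fixed point.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $|\Aut C|\geq e^gr(g)$. If $\Aut C$ fixes a point, marking it gives
a branch with the same group, and Theorem \ref{branch} gives (a). Suppose that
it fixes no point. The pieces and separating nodes of $C$ form a connected graph
without cycles, so $\Aut C$ preserves a vertex or an edge of this graph. An
invariant edge would be a fixed node. So some piece $B$, of genus $h$, is
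preserved, and \eqref{count} applies to it.

If $h\geq1$, Proposition \ref{core} applies, since $C$ is singular by Lemma
\ref{smooth}. Equality must hold there, in \eqref{count} and in \eqref{regroup},
and this gives (b). If $h=0$, the replacement in the previous proof cannot
increase the order of the group. So every branch attains its bound, and we have
(c).
\end{proof}

\section{Bounding the valence and stating the Main Theorem}

\begin{definition}
The \emph{letters} are $2$, $3$, and whichever of $4$, $5$, $7$ is a power of
$p$, if any. For a letter $d$, let $T(d)$ be the line with root $\infty$ and with
leaves $\F_d$ if $d$ is a power of $p$, and $\mu_d$ otherwise. It has $d(d-1)$
automorphisms in the first case and $d$ in the second.

For a word in these letters, the \emph{uniform} tree $T(d_1,\ldots,d_j)$ is
obtained by attaching $T(d_2,\ldots,d_j)$ at every leaf of $T(d_1)$. These $d_1$
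subtrees are its \emph{limbs}, and $d_1$ is its \emph{first letter}. The empty
word gives the tree with one leaf, which has no first letter.
\end{definition}

\begin{definition}
\emph{Assemblies} and their \emph{parts} are defined by three rules.
\begin{enumerate}
\item A uniform tree is an assembly, with itself as the only part.
\item Attaching two or more assemblies at arbitrary distinct finite points of a
line with root $\infty$ gives an assembly.
\item If the first letter of a uniform tree is prime to $p$, attaching an
assembly at the point $0$ of its root component gives an assembly.
\end{enumerate}
In the last two cases the parts are those of all the constituents.
\end{definition}

The automorphism group of an assembly contains the product of the groups of its
parts.

\begin{lemma}\label{valence}
An optimal tree with $n$ leaves is an assembly of optimal uniform trees, whose
numbers of leaves $n_1,\ldots,n_s$ satisfy $r(n)=\prod r(n_i)$. In particular,
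it is uniform if $n$ is indecomposable.
\end{lemma}

\begin{proof}
We use induction, and may assume $n\geq2$. Put the root at $\infty$, and let $H$
be the group induced on the root component. Let the other special points of this
component form orbits of lengths $d_i$, carrying trees $T_i$ with $m_i$ leaves.
Each $T_i$ is optimal, since otherwise we could improve all its copies at once.
So $r(n)=|H|\prod r(m_i)^{d_i}$. If $H$ is trivial, the second rule and
induction finish the proof.

Otherwise $H$ fixes at most one finite point, so we may assume $d=d_1\geq2$. The
line with this orbit as its leaves is a tree, so $|H|\leq r(d)$. Comparison with
\eqref{regroup} shows that
\[
|H|=r(d),\qquad r(dm_1)=r(d)r(m_1)^d,\qquad d_i=1\text{ for }i\geq2.
\]
By \eqref{decomp}, $m_1$ is indecomposable, so $T_1$ is uniform.

Let $V$ be the group of translations in $H$, and put $q=|V|$. If $q=1$, then $H$
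is cyclic of order $d$ prime to $p$, and in a suitable coordinate the orbit is
$\mu_d$. Since $r(d)=d$, we have $d\leq3$. If $q>1$, then $H/V\subset k^*$ acts
freely on $V\setminus\{0\}$, and $q$ divides $d$. Hence
\[
q(q-1)\geq|H|=r(d)\geq r(q)^{d/q}\geq\bigl(q(q-1)\bigr)^{d/q}.
\]
So $d=q$ and $H/V=\F_q^*$, and in a suitable coordinate the orbit is $\F_q$.
Lemma \ref{basic}(4) gives $q\leq7$.

In both cases $d$ is a letter, and the root component with the copies of $T_1$
is an optimal uniform tree. Any further special point is fixed by $H$. This
happens only if $q=1$ and the point is $0$, and then the third rule and
induction apply.
\end{proof}

To each characteristic we attach a \emph{base} $b$, the number $\beta=b(b-1)$,
and a set of \emph{digits}:
\[
\begin{array}{c|c|c|c|l}
p&e&b&\beta&\text{digits}\\ \hline
0\text{ or }\geq11&6&2&2&0,1,3\\
7&6&2&2&0,1,3,7\\
5&6&5&20&0,1,2,3,4,6,8,16\\
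3&12&3&6&0,1,2,4\\
2&24&4&12&0,1,2,3,6
\end{array}
\]
Each digit $a$ has a weight $t(a)$:
\[
\begin{array}{c|ccccccccc}
a&0&1&2&3&4&6&7&8&16\\ \hline
t(a)&1&1&2&3&8&24&42&2^7&2^{15}
\end{array}
\]
The \emph{word} of a digit $2^i$ consists of $i$ twos. The words of $3$, $6$ and
$7$ are $(3)$, $(3,2)$ and $(7)$. The uniform tree on the word of $a$ has $a$
leaves and $t(a)$ automorphisms.

\begin{definition}
For a nonzero digit $a$ and $j\geq0$, the \emph{perfect} tree $P(ab^j)$ is the
uniform tree whose word is that of $a$ followed by $j$ letters $b$.
\end{definition}

No nonzero digit is divisible by $b$, so a perfect tree is determined by its
number of leaves. With $\lambda=\beta^{1/(b-1)}$ we have
\begin{equation}\label{perfect}
|\Aut P(n)|=t(a)\lambda^{n-a}\qquad\text{for }n=ab^j.
\end{equation}

Finally, the \emph{centres} are the following sets $Z_d$ of $d$ points of
$\Pro^1$. The last column gives the order $z_d$ of the stabilizer in
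$\PGL_2(k)$. In a given characteristic there is at most one centre for each $d$.
\[
\begin{array}{l|l|c}
Z_3=\mu_3&p\neq3&6\\
Z_4=\mu_3\cup\{\infty\}&p\neq2,3&12\\
Z_5=\mu_5&p\neq2,3,5&10\\
Z_{q+1}=\Pro^1(\F_q)&q\in\{3,4,5,7,8\}\text{ a power of }p&q^3-q
\end{array}
\]

\begin{theorem}[Main Theorem]\label{main}
The function $r$ is determined by $r(0)=1$ and
\begin{equation}\label{rec}
r(n)=\max\{\,t(a)\beta^mr(m)\ :\ n=bm+a,\ m\geq0,\ a\text{ a digit}\,\}.
\end{equation}
The largest order of the automorphism group of a stable curve of genus $g\geq2$
over $k$ is
\[
\varepsilon(g)\,e^g\,r(g),
\]
where $\varepsilon(g)=1$ outside the following \emph{exceptional} genera.
\begin{enumerate}
\item $p=5$ and $g=2$. The maximum is $240$, so $\varepsilon(2)=10/3$, and only
$R$ attains it.
\item $g=cb^j$ with $j\geq0$, where $(c,d,\varepsilon(g))$ is listed below. The
only maximally symmetric curve is the line with $P(g/d)^E$ attached at every
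point of $Z_d$.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l}
p&(c,d,\varepsilon)\\ \hline
0\text{ or }\geq11&(3,3,2),\ (4,4,\frac32),\ (5,5,\frac54),\
(9,3,\frac{81}{64})\\ \hline
7&(3,3,2),\ (5,5,\frac54),\ (8,8,\frac{21}8),\ (9,3,\frac{81}{64}),\
(21,3,\frac{27783}{16384}),\\
&\text{and }(4,4,\frac32)\text{ for }j=0\text{ only}\\ \hline
5&(3,3,2),\ (4,4,\frac32),\ (6,6,5),\ (8,4,\frac32),\ (9,3,\frac{81}{80}),\
(12,6,\frac{24}5),\\
&(16,4,\frac32),\ (24,6,\frac{384}{125}),\ (32,4,\frac{16384}{15625}),\
(48,6,\frac{98304}{78125})\\ \hline
3&(4,4,3),\ (8,4,\frac83),\ (16,4,\frac{256}{243})\\ \hline
2&(3,3,2),\ (5,5,5),\ (6,3,2),\ (9,9,\frac74),\ (10,5,\frac{10}3)
\end{array}
\]
\end{theorem}

\begin{remark}
Over $\C$, the number $6^gr(g)$ is the general formula of \cite{ov}, and the
families $3\cdot2^j$ and $5\cdot2^j$ appear there. The families $4\cdot2^j$ and
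$9\cdot2^j$ are exactly the genera in which the bound of \cite{ov} is too small.
\end{remark}

\section{Proof of the Main Theorem}

We first determine the optimal trees, and then treat case (c) of Proposition
\ref{cases}.

\begin{lemma}\label{words}
An optimal uniform tree is perfect.
\end{lemma}

\begin{proof}
If $u$ and $v$ are words and $T(u)$ has $m$ leaves, then
$|\Aut T(uv)|=|\Aut T(u)|\,|\Aut T(v)|^m$. By Lemma \ref{basic}(1), if $T(uv)$
is optimal, so are $T(u)$ and $T(v)$. Thus every consecutive subword of an
optimal word is optimal. The words in the second column below are not optimal.
Each loses to an assembly with the same number of leaves, whose parts are given
in the fourth column.
\[
\begin{array}{c|l|r|l|r}
p&\text{word}&\text{order}&\text{competitor}&\text{order}\\ \hline
\neq3&(2,3)&18&(3,2)&24\\
\neq3&(3,3)&81&(2,2,2),\ ()&128\\ \hline
2&(2,2)&8&(4)&12\\
2&(4,2)&192&(2,4)&288\\
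2&(4,3)&972&(3,4)&5184\\ \hline
3&(3,2)&48&(2,3)&72\\
3&(2,2,2)&128&(2,3),\ (2)&144\\ \hline
5&(5,2)&640&(2,5)&800\\
5&(5,3)&4860&(3,5)&24000\\
5&(3,2,2)&1536&(2,5),\ (2)&1600\\
5&(2,2,2,2,2)&2^{31}&(3,2,5),\ (2)&48\cdot20^6\\ \hline
7&(2,7)&3528&(7,2)&5376\\
7&(3,7)&222264&(2,2,2,2),\ (2,2),\ ()&2^{18}\\
7&(7,3)&91854&(2,2,2,2),\ (2,2),\ ()&2^{18}\\
7&(7,7)&42^8&(2,2,2,2,2),\ (2,2,2,2),\ ()&2^{46}
\end{array}
\]
In a word avoiding all of these, the letter $b$ can only be followed by $b$, and
what remains after deleting the letters $b$ is the word of a digit.
\end{proof}

\begin{definition}
An \emph{expansion} of $n$ is a sum $n=\sum n_i$ with $n_i=a_ib^{j_i}$, where
the $a_i$ are nonzero digits. Its \emph{value} is $\prod|\Aut P(n_i)|$. It is
\emph{optimal} if its value is $r(n)$.
\end{definition}

\begin{proposition}\label{trees}
The optimal trees with $n$ leaves are exactly the assemblies with parts
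$P(n_1),\ldots,P(n_s)$, where $n=\sum n_i$ is an optimal expansion. In an
optimal expansion the exponents $j_i$ are distinct. The recursion \eqref{rec}
holds, and the optimal expansions are those obtained by making a maximizing
choice at each of its steps.
\end{proposition}

\begin{proof}
The first statement follows from Lemmas \ref{valence} and \ref{words}. It shows
that $r(n)$ is the largest value of an expansion of $n$. Hence any subsum of an
optimal expansion is optimal. By \eqref{perfect}, multiplying all terms of an
expansion of $m$ by $b$ multiplies its value by $\beta^m$. So an expansion which
is not optimal remains so after this operation.

To see that the exponents are distinct, it is therefore enough to show that no
sum $a+a'$ of two nonzero digits is optimal. If $a=a'$, then
$r(2a)\geq2t(a)^2$. If $a\neq a'$, the ordinary base $b$ expansion of $a+a'$ has
larger value. The following list gives each possible sum, and compares the
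largest product $t(a)t(a')$ with that value.
\[
\begin{array}{c|l}
b=2&4\ (3<8);\quad\text{for }p=7\text{ also }8\ (42<128),\ 10\ (126<256)\\ \hline
b=3&3\ (2<6),\ 5\ (8<12),\ 6\ (16<72)\\ \hline
b=4&3\ (2<3),\ 4\ (3<12),\ 5\ (6<12),\ 7\ (24<36),\ 8\ (48<288),\ 9\ (72<288)\\
\hline
b=5&3\ (2<3),\ 4\ (3<8),\ 5\ (8<20),\ 6\ (16<20),\ 7\ (24<40),\ 8\ (48<60),\\
&9\ (128<160),\ 10\ (256<800),\ 11\ (384<800),\ 12\ (1024<1600),\\
&14\ (3072<6400),\ 17\ (2^{15}<48000),\ 18\ (2^{16}<72000),\\
&19\ (3\cdot2^{15}<192000),\ 20\ (2^{18}<8\cdot20^4),\\
&22\ (3\cdot2^{18}<16\cdot20^4),\ 24\ (2^{22}<64\cdot20^4)
\end{array}
\]
An optimal expansion of $n$ thus consists of one digit $a$, possibly zero, and
$b$ times an optimal expansion of $m=(n-a)/b$. Its value is $t(a)\beta^mr(m)$.
Conversely, every term in \eqref{rec} is the value of such an expansion.
\end{proof}

Since no nonzero digit is divisible by $b$, the recursion gives
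$r(bn)=\beta^nr(n)$. In other words,
\begin{equation}\label{scale}
\varphi(bn)=\varphi(n),\qquad\text{where }\varphi(n)=r(n)/\lambda^n.
\end{equation}

We now need the classification of the finite subgroups of $\PGL_2(k)$; see
\cite{di} and \cite[Theorems B and C]{fa}. Up to conjugacy, those with no fixed
point on $\Pro^1$ are the following.
\begin{enumerate}
\item[(i)] The dihedral group generated by $\mu_l$ and $x\mapsto1/x$, for
$l\geq2$ prime to $p$. Its orbits have lengths $2$, $l$ and $2l$.
\item[(ii)] The groups $A_4$, $S_4$ and $A_5$ when their order is prime to $p$,
and $A_5$ when $p=3$. Their orbits have lengths at least $4$, $6$ and $10$,
respectively.
\item[(iii)] The groups $\PSL_2(\F_q)$ and $\PGL_2(\F_q)$, for $q>2$ a power of
$p$. One orbit is $\Pro^1(\F_q)$, and the others have length at least $q^2-q$.
\end{enumerate}

In the next two lemmas, $C$ and $H$ are as in case (c) of Proposition
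\ref{cases}. The nodes on the line form $s$ orbits, of lengths $d_i\geq2$, which
carry branches of genus $m_i$. Thus
\begin{equation}\label{central}
|\Aut C|=e^g|H|\prod_i r(m_i)^{d_i}\geq e^gr(g).
\end{equation}

\begin{lemma}[Several orbits]\label{several}
If $s\geq2$, then $|\Aut C|=e^gr(g)$ and $s=2$. In a suitable coordinate the
orbits are $\{0,\infty\}$ and $\mu_d$, where $d\in\{2,3\}$ and $d\neq p$.
Moreover, $r(d_im_i)=d_ir(m_i)^{d_i}$ and $r(g)=r(d_1m_1)r(d_2m_2)$.
\end{lemma}

\begin{proof}
Take a point of the first orbit as a root and the second orbit as leaves. The
stabilizer of the point acts on this tree, so
$|H|\leq d_1r(d_2)\leq r(d_1)r(d_2)$. By \eqref{central}, equality holds here and
in \eqref{regroup}, and $s=2$. So $r(d_1)=d_1$, and by symmetry $r(d_2)=d_2$.
Hence $d_1,d_2\leq3$, and $|H|=d_1d_2$ is $4$, $6$ or $9$. By the
classification, $H$ is dihedral of order $4$ or $6$, and the orbits are as
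stated.
\end{proof}

\begin{lemma}[One orbit]\label{one}
If $s=1$, the orbit is projectively equivalent to a centre $Z_d$. The number
$m=g/d$ is indecomposable, and the branches are copies of $P(m)^E$.
\end{lemma}

\begin{proof}
By stability $d=d_1\geq3$. Let $u(d)$ be the largest number of automorphisms of
a stable curve of genus zero with $d$ unordered marked points. We may attach the
branches of $C$ to any such curve, so $|H|=u(d)$. We have $u(d)\geq r(d)$. The
set $\mu_3\cup\{\infty\}$, or $\Pro^1(\F_3)$ if $p=3$, shows that $u(4)\geq12$.
Three copies of $T(2)$ attached to a line show that $u(6)\geq48$. We go through
the classification, using Lemma \ref{basic}(4).

In case (i), $|H|\leq2d$, so $d$ is $3$ or $5$. Then $d=l$ is prime to $p$, and
the orbit is equivalent to $\mu_d$. If $p=2$ or $3$, then $r(5)\geq12$, which
excludes $d=5$.

In case (ii), $|H|\leq60$, so $d\leq7$. Thus $H$ is $A_4$ or $S_4$, and $d$ is
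$4$ or $6$. Since $u(6)\geq48$, we get $d=4$ and $H=A_4$. An element of order
three fixes one point of the orbit and permutes the others cyclically, so the
orbit is equivalent to $Z_4$.

In case (iii), suppose first that $d\geq q^2-q$. If $d\geq8$, then
$|H|<q^3\leq d(d-1)<r(d)$. Otherwise $q=3$, $d=6$ and $|H|\leq24<u(6)$. Both are
impossible, so the orbit is $\Pro^1(\F_q)$. Then $|H|=u(d)$ forces
$H=\PGL_2(\F_q)$, of order $d(d-1)(d-2)$, and so $d\leq15$. The values
$q=9,11,13$ are excluded by
\[
720<6^4\leq r(10)\ \ (p=3),\qquad1320<1536\leq r(12),\qquad2184<3072\leq r(14).
\]

For every centre, $z_d<r(d)^2$. So \eqref{decomp} and \eqref{central} show that
$m$ is indecomposable, and Lemmas \ref{valence} and \ref{words} identify the
branches.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The recursion was proved in Proposition \ref{trees}. Case (c) of Proposition
\ref{cases} requires $g\geq3$. So in genus two the maximum is $e^2r(2)=2e^2$,
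except that for $p=5$ the curve $R$ alone does better.

Let $g\geq3$. By Proposition \ref{cases} and the last two lemmas, a maximally
symmetric curve either has $e^gr(g)$ automorphisms, or is a line with copies of
some $P(ab^j)^E$ attached along a centre $Z_d$. In the second case $g=dab^j$. By
\eqref{perfect} and \eqref{scale}, a curve of this form has
\[
e^gz_d\,t(a)^d\lambda^{g-da}=\frac{z_d\,t(a)^d}{r(da)}\;e^gr(g)
\]
automorphisms. It remains to compare $z_dt(a)^d$ with $r(da)$ for finitely many
pairs $(d,a)$. In each entry below the first number is $z_dt(a)^d$, and the
second is $r(da)$, computed from \eqref{rec}.

For $p=0$ or $p\geq7$, with the last row and column present only when $p=7$:
\[
\begin{array}{c|cccc}
a&d=3&d=4&d=5&d=8\\ \hline
1&6>3&12>8&10>8&336>128\\
3&162>128&972<1536&2430<r(15)&336\cdot3^8<3\cdot2^{21}\\
7&6\cdot42^3>2^{18}&12\cdot42^4<42\cdot2^{21}&10\cdot42^5<3\cdot2^{31}&
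336\cdot42^8<42\cdot2^{49}
\end{array}
\]
Here $r(15)$ is $5376$ if $p=7$ and $4608$ otherwise. For $p=5$:
\[
\begin{array}{c|ccc}
a&d=3&d=4&d=6\\ \hline
1&6>3&12>8&120>24\\
2&48>24&192>128&7680>1600\\
3&162>160&972<1600&87480<102400\\
4&3072>1600&49152>32768&120\cdot2^{18}>64\cdot20^4\\
6&82944<102400&12\cdot24^4<64\cdot20^4&120\cdot24^6<40\cdot20^7\\
8&6\cdot2^{21}>64\cdot20^4&12\cdot2^{28}>48\cdot20^6&
120\cdot2^{42}>2^{14}\cdot20^8\\
16&6\cdot2^{45}<2^{14}\cdot20^8&12\cdot2^{60}<32\cdot20^{14}&
120\cdot2^{90}<24\cdot20^{22}
\end{array}
\]
For $p=3$ (left) and $p=2$ (right):
\[
\begin{array}{c|c}
a&d=4\\ \hline
1&24>8\\
2&384>144\\
4&98304>93312
\end{array}
\qquad
\begin{array}{c|ccc}
a&d=3&d=5&d=9\\ \hline
1&6>3&60>12&504>288\\
2&48>24&1920>576&258048<497664\\
3&162<288&14580<15552&504\cdot3^9<72\cdot12^6
\end{array}
\]
The digit $6$ is omitted for $p=2$, because $r(6)=r(4)r(2)$ makes $6\cdot4^j$
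decomposable.

The exceptional genera are those produced by an entry with the sign $>$. Two
such entries produce the same genus only in the following cases. For $p=7$ and
$g=8\cdot2^j$, the centre $Z_8$ beats $Z_4$. For $p=5$ and $da=6$, $12$ or $24$,
the centre $Z_6$ beats $Z_3$. The entries that remain are those listed in the
theorem, and each determines one curve in each of its genera.
\end{proof}

For $p\neq5$ the recursion can be solved in terms of the ordinary base $b$
expansion. Over $\C$ the result is equivalent to the general formula of
\cite{ov}.

\begin{theorem}\label{form}
Suppose $p\neq5$, and write $n$ in base $b$ in the ordinary way. Let $\sigma$ be
the sum and $\pi$ the product of its nonzero entries. Then
\[
r(n)=\lambda^{n-\sigma}\,\pi\prod_L\kappa(L),
\]
where $L$ runs over the lengths of the maximal runs of ones, and
\begin{enumerate}
\item $\kappa(L)=(3/2)^{\lfloor L/2\rfloor}$ if $p=0$ or $p\geq11$;
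\item $\kappa(L)=(21/8)^{\lfloor L/3\rfloor}$ if $p=7$, with a further factor
$3/2$ when $L\equiv2\pmod3$;
\item $\kappa(L)=(4/3)^{\lfloor L/2\rfloor}$ if $p=3$;
\item $\kappa(L)=1$ if $p=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that the terms of an optimal expansion, written in base $b$, occupy
disjoint positions. As in Proposition \ref{trees}, it is enough to show that
$a+a'b^j$ is not optimal when $1<b^j\leq a$. If $p=2$, then $a=6$ and $j=1$.
Replacing $6$ by $4+2$ preserves the value and repeats an exponent, so the
expansion is not optimal. The other cases are these.
\[
\begin{array}{c|l|r|l|r}
p&\text{expansion}&\text{value}&\text{competitor}&\text{value}\\ \hline
0\text{ or }\geq7&3+2&6&4+1&8\\
&3+6&72&8+1&128\\ \hline
7&3+14&16128&16+1&2^{15}\\
&7+2&84&8+1&128\\
&7+6&1008&12+1&1536\\
&7+14&225792&16+4+1&2^{18}\\
&7+4&336&8+3&384\\
&7+12&64512&16+3&98304\\
&7+28&1764\cdot2^{21}&32+3&3\cdot2^{31}\\ \hline
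3&4+3&48&6+1&72\\
&4+6&576&9+1&1296\\
&4+12&82944&9+6+1&93312
\end{array}
\]

So an optimal expansion arises by dividing the nonzero entries of $n$ into
strings, each of which is a digit. By \eqref{perfect}, the value of such a
division is $\lambda^{n-\sigma}\pi$ times one factor for each string of length
greater than one. This factor is $3/2$ for $11$ and $21/8$ for $111$ in base
two, $4/3$ for $11$ in base three, and $1$ for $12$ in base four. This proves
(1), (3) and (4). For $p=7$, a run cannot contain two strings of length less
than three, since $1<3/2<9/4<21/8$. This proves (2).
\end{proof}

\begin{example}
For $p=5$ the terms can overlap. We have
$r(13)=\max(3\cdot20^2\cdot2,\ 2^7\cdot20)=2560$, so $8+5$ is better than
$10+3$. In this characteristic we leave the answer in the form \eqref{rec}. The
arguments reached after $i$ steps lie within a bounded distance of $n/b^i$, so
computing $r(n)$ takes only $O(\log n)$ values of $r$. In low genus the maximal
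order, divided by $e^g$, is as follows.
\[
\begin{array}{c|cccccccccc}
g&2&3&4&5&6&7&8&9&10&11\\ \hline
p=0\text{ or }p\geq11&2&6&12&10&48&24&192&162&320&384\\
p=7&2&6&12&10&48&42&336&162&320&384\\
p=5&20/3&6&12&20&120&40&192&162&800&800\\
p=3&2&6&24&12&72&72&384&1296&1296&2592\\
p=2&2&6&12&60&48&36&288&504&1920&864
\end{array}
\]
\end{example}

The analogue of the Hurwitz bound for stable curves now follows.

\begin{corollary}
Let $C$ be a stable curve of genus $g\geq3$. If $p\neq7$, then
\[
|\Aut C|\leq(b+1)e^g\lambda^{g-2}.
\]
This bound is attained exactly in the genera $(b+1)b^j$ and, when $b=2$, the
genera $4\cdot2^j$. If $p=7$, then $|\Aut C|\leq\frac{21}{16}\cdot12^g$, and
this is attained exactly in the genera $8\cdot2^j$.
\end{corollary}

\begin{proof}
For every digit $a>1$ we have $t(a)<\lambda^{a-1}$. Hence
$r(n)\leq\lambda^{n-1}$ for $n\geq1$, with equality exactly for the powers of
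$b$. Divided by $(e\lambda)^g$, the maximal order is therefore at most
$1/\lambda$ if $g$ is not exceptional. If $g$ is exceptional, it is at most
$z_d/\lambda^d$, with equality exactly when $g/d$ is a power of $b$. For
$p\neq7$ the largest of these numbers is $(b+1)/\lambda^2$, which occurs for
$d=b+1$, and also for $d=4$ when $b=2$. For $p=7$ it is $336/2^8$.
\end{proof}

\section{Description of the extremal curves, and marked points}

In an exceptional genus the maximally symmetric curve is unique. In the other
genera there are three constructions.

\begin{theorem}\label{all}
Suppose that $g\geq2$ is not exceptional. The maximally symmetric curves of
genus $g$ are exactly the following.
\begin{enumerate}
\item Take an optimal expansion $g=\sum n_i$ and an assembly $T$ with parts
$P(n_i)$. Forget the root of $T^E$.
\item Take an optimal expansion $g=n_1+n_2$ in which $P(n_1)$ has first letter
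$2$ and $P(n_2)$ has first letter $d\in\{2,3\}$, with $d\neq p$. Attach to a
line the two limbs of $P(n_1)^E$ at $0$ and $\infty$, and the $d$ limbs of
$P(n_2)^E$ at $\mu_d$.
\item For $p\neq2,3$, take an optimal expansion $g=n+1$ in which $P(n)$ has
first letter $3$. Attach the three limbs of $P(n)^E$ to $E$ at the fixed points
of $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of these curves has at least $e^gr(g)$ automorphisms. In (1) this is
Proposition \ref{trees}. In (2) the dihedral group of order $2d$ takes the place
of the groups of orders $2$ and $d$ on the two root components. In (3) the group
of order $18=3e$ preserving the three points takes the place of $\mu_3$ and the
group of one tail.

Conversely, let $C$ be maximally symmetric. Case (a) of Proposition \ref{cases}
gives (1), by Proposition \ref{trees}.

In case (c) there cannot be a single orbit, because $g$ is not exceptional and
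no entry in the proof of the Main Theorem is an equality. So Lemma \ref{several}
applies. By \eqref{decomp}, the equation $r(d_im_i)=d_ir(m_i)^{d_i}$ shows that
$m_i$ is indecomposable. The trees along the $i$th orbit are therefore uniform.
Attaching them to $T(d_i)$ gives an optimal uniform tree, which is $P(d_im_i)$
by Lemma \ref{words}. Since $r(g)=r(d_1m_1)r(d_2m_2)$, we obtain (2).

In case (b) we have $3r(m)^3\leq r(3m)\leq r(g)=3r(m)^3$, and the same argument
gives (3).
\end{proof}

\begin{example}
Over $\C$ the optimal expansions of $7$ are $6+1$ and $4+3$. The first
construction gives one curve for each, and these are the two curves pictured in
\cite{ov}. The second construction applies to $4+3$ and the third to $6+1$. So
exactly four curves of genus seven have $24\cdot6^7$ automorphisms. The third
construction applies in every genus $3\cdot2^j+1$ with $j\geq1$. It shows that,
contrary to the description in \cite{ov}, an elliptic component of a maximally
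symmetric curve need not be a tail.
\end{example}

Finally we allow marked points. A curve \emph{of type $(g;n_1,\ldots,n_s)$} is a
stable pointed curve of genus $g$ whose marked points are divided into $s\geq1$
sets of sizes $n_i\geq1$. Its automorphisms preserve each set. We assume that
$2g-2+\sum n_i>0$.

\begin{theorem}\label{marked}
The largest order of the automorphism group of a curve of type
$(g;n_1,\ldots,n_s)$ is
\[
e^gr(g)\,r(n_1)\cdots r(n_s),
\]
except that for the type $(0;n)$ it is $\varepsilon(n)r(n)$. In particular, for
$n\geq1$ the largest isotropy group of $\overline{\mathcal M}_{g,n}$ over $k$
has order $e^gr(g)$.
\end{theorem}

\begin{proof}
For the type $(0;n)$, attach $E$ at every marked point. This multiplies the
order by $e^n$, and some maximally symmetric curve of genus $n\geq3$ arises in
this way. So the Main Theorem gives the result.

For the other types, attach to a line optimal trees with $n_1,\ldots,n_s$ leaves
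and, if $g\geq1$, a branch with $e^gr(g)$ automorphisms. Stabilizing gives a
curve whose group has at least the stated order.

For the upper bound we first show that, for fixed $x\geq0$ and $y\geq1$,
\begin{equation}\label{gap}
\varphi(x+yb^J)=\varphi(x)\varphi(y)\qquad\text{for all large }J.
\end{equation}
The left side is at least the right, by Lemma \ref{basic}(1) and \eqref{scale}.
The left side is also a product of factors $t(a)/\lambda^a\leq1/\lambda$, one
for each term of an optimal expansion. So the number of terms is at most some
$N$ independent of $J$. Choose $w$ with $b^w>16N$. For large $J$ there is an $i$
with $w\leq i\leq J$ and $b^i>x$ such that no term has exponent in $[i-w,i)$.
The terms with exponent less than $i$ then have sum less than $b^i$ and
congruent to $x$ modulo $b^i$. Their sum is therefore $x$, and \eqref{gap}
follows.

Now choose $J_1<\cdots<J_s$ in turn, each sufficiently large, and put
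$g'=g+\sum n_ib^{J_i}$. By \eqref{gap},
$\varphi(g')=\varphi(g)\prod\varphi(n_i)$. The genus $g'$ is not exceptional,
because in base $b$ it has two nonzero entries as far apart as we please. Given
$C$ of type $(g;n_1,\ldots,n_s)$, attach $P(b^{J_i})^E$ at every point of the
$i$th set. This branch has $(e\lambda)^{b^{J_i}}/\lambda$ automorphisms. The
result is a stable curve of genus $g'$ to which every automorphism of $C$
extends. The Main Theorem gives
\[
|\Aut C|\,(e\lambda)^{g'-g}\lambda^{-\sum n_i}
\leq(e\lambda)^{g'}\varphi(g)\prod_i\varphi(n_i),
\]
which is the required bound.
\end{proof}

\begin{remark}
For ordered marked points and $g\geq1$, the extremal curves are determined as
well. With one marked point they are the branches $T^E$, where $T$ is one of the
assemblies of Proposition \ref{trees}. The maximum does not depend on the number
of points, and adding a point replaces the group by a point stabilizer. So the
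extremal $(n+1)$-pointed curves are exactly those obtained from an extremal
$n$-pointed curve by choosing a point fixed by all its automorphisms.
\end{remark}

\end{document}
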